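\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.05in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\DP}{\mathfrak{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Ann}{Ann}

\title{Realization and Ubiquity for the Symmetric Decomposition of an Artinian Gorenstein Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
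\maketitle

\begin{abstract}
The associated graded algebra of a local Artinian Gorenstein (AG) algebra of socle degree $j$ has self-dual subquotients $Q(0),\ldots,Q(j-2)$, with Hilbert functions $H(0),\ldots,H(j-2)$. Iarrobino and Macias Marques determined which $Q(a)$ can be non-zero when the dual generator is linear in some of the variables and has homogeneous coefficients. We extend their theorem to weighted homogeneous dual generators of any degree in those variables, and show that the extension is sharp (Theorem~\ref{weightthm}).

Without homogeneity there is no restriction beyond self-duality. Every family of self-dual graded modules in the appropriate degrees occurs as $(Q(a))_{a\ge1}$. After a common shift of degrees, every family over a polynomial ring in $r\ge3$ variables occurs in codimension $r$ (Theorem~\ref{realthm}).

We also prove their non-ubiquity conjecture: in each codimension $r\ge3$, and for each $a\ge1$, there is a partial decomposition $(H(0),\ldots,H(a))$ that is not the full decomposition of any AG algebra. We find all the triples $(r,a,j)$ for which this happens, except that $(4,1,7)$ is left undecided (Theorem~\ref{ubiqthm}). The results hold over every field.
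\end{abstract}

\tableofcontents

\section{The subquotients $Q(a)$ of an Artinian Gorenstein algebra, and the modules that occur.}

Let $\kk$ be any field, let $R=\kk[x_1,\ldots,x_r]$, and let $R$ act by contraction on the divided power algebra $\DP=\kk_{DP}[X_1,\ldots,X_r]$. By Macaulay duality, a local Artinian Gorenstein (AG) quotient of $R$ at the origin, of socle degree $j$, has the form $A=R/\Ann F$ for a \emph{dual generator} $F\in\DP$ of degree $j$. The \emph{codimension} of $A$ is its embedding dimension. A.~Iarrobino \cite{I} filtered the associated graded algebra $A^\ast$ by ideals whose successive quotients $Q(a)$ are self-dual. The Hilbert function $H(a)$ of $Q(a)$ is symmetric about $(j-a)/2$, and
\[
\D(A)=\bigl(H(0),\ldots,H(j-2)\bigr)
\]
is the \emph{symmetric decomposition} of $H(A)$. We write $\D_{\le a}(A)=(H(0),\ldots,H(a))$ and $H_{\le a}=H(0)+\cdots+H(a)$. A \emph{Gorenstein sequence} is the Hilbert function of an AG algebra, graded or not.

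In codimension two each $Q(a)$ is cyclic, and the decompositions are known \cite[\S2]{I}. S.~Masuti and M.\,E.~Rossi \cite{MR} treated socle degree four. With J.~Jelisiejew \cite{JMR} they classified the Gorenstein sequences that begin with $(1,3,3)$, and their decompositions. The decomposition has since been extended to self-dual modules by M.~Wojtala \cite{Wo}, and interpreted as a torus limit by Jelisiejew \cite{Je}, who notes that it is not classified even in three variables. We take up three questions from the paper \cite{IM1} of Iarrobino and P.~Macias Marques, whose numbering we cite from the July 2020 version.

\medskip\noindent
\textbf{Question 1.} Which $Q(u)$ can be non-zero for a dual generator of a given shape?
\medskip

Suppose $F=f+\sum h_tZ_t$, where $f,h_t\in\DP$ are forms of degrees $j$ and $j-1-a_t$ and the $Z_t$ are new variables. Then \cite[Theorem 1.41]{IM1} shows that $Q(u)=0$ unless $u$ is $0$, $a_t$ or $a_t+a_{t'}$, and describes the remaining $Q(u)$. Such an $F$ is homogeneous once $Z_t$ is given weight $1+a_t$. In Theorem~\ref{weightthm} we keep this homogeneity and allow any degree $d$ in the $Z_t$. We determine each $Q(u)$ as an $R$-module, and find the exact set of $u$ that can occur. They are sums of at most $2d$ of the $a_t$.

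\medskip\noindent
\textbf{Question 2.} Which sequences occur as $H(a)$? Are the $Q(a)$ simpler in codimension three than in higher codimension? \cite[Questions 1(a) and 2.16]{IM1}
\medskip

The components $(0,s,0,\ldots,0,s,0)$ and $(0,0,s,0,\ldots,0,s,0,0)$ are constructed in \cite[Proposition 1.33, Lemma 1.46]{IM1}. Theorem~\ref{realthm} gives the converse of the symmetric decomposition theorem for $a\ge1$: the modules $Q(1),Q(2),\ldots$ and their pairings can be prescribed simultaneously and arbitrarily. Up to a shift of degrees this can be done in any codimension $r\ge3$.

\medskip\noindent
\textbf{Question 3.} Must $\D_{\le a}(A)$ be the full decomposition of some AG algebra $B$?
\medskip

When it is not, $\D_{\le a}(A)$ is called \emph{non-ubiquitous}. It is conjectured in \cite[Question 2.24]{IM1} that this happens for $r\ge3$. A partial result in codimension four, with a restriction on the dual generator of $B$, is \cite[Theorem 1.49]{IM1}. We prove the conjecture and find its range (Theorem~\ref{ubiqthm}). The obstruction is a necessary condition on Gorenstein sequences of any codimension (Theorem~\ref{fallthm}). For sequences beginning with $(1,3,3,4)$ a more precise condition is known \cite[Theorem 1]{JMR}. It could replace ours for some of the examples; see Remark~\ref{JMRrem}.

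\subsubsection*{Brief Outline.}
Section~\ref{basicsec} fixes notation, and Sections~\ref{weightsec} and~\ref{realsec} answer Questions 1 and 2. Sections~\ref{fallsec} to~\ref{ubiqsec} treat Question 3, and Section~\ref{questionsec} lists what remains open. Sections~\ref{weightsec}, \ref{realsec} and~\ref{nonubiqsec} can be read independently.

\subsection{Symmetric decomposition and self-dual modules.}\label{basicsec}

We recall the following from \cite[\S1]{I} and \cite[\S\S1.1--1.2]{IM1}. Put $\phi(p)=(p\circ F)(0)$. The pairing $\phi(pq)$ on $A$ is perfect, and $(\m^i)^\perp=0:\m^i$. Here $\m$ is the maximal ideal, and $\m^i$ is the whole ring for $i\le0$. Set
\[
V(i,k)=\m^i\cap(0:\m^{k+1})=\{p\in\m^i\mid \deg(p\circ F)\le k\}.
\]
For $i+k=j-a$ we have
\begin{equation}\label{Qeq}
Q(a)_i=\frac{V(i,k)}{V(i+1,k)+V(i,k-1)},
\end{equation}
and $\phi(pq)$ induces a perfect pairing $Q(a)_i\times Q(a)_k\to\kk$. Thus $H(a)_i$ is the rank of $\phi(pq)$ on $V(i,k)\times V(k,i)$.

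Also $Q(a)=\C(a)/\C(a+1)$, for the graded ideals $\C(a)\subset R$ given by
\begin{equation}\label{Ceq}
\C(a)_i=\{p_i\mid p\in\m_R^{\,i},\ \phi(p\,\m^{j+1-a-i})=0\}.
\end{equation}
Here $p_i$ is the component of degree $i$, and the condition on $p$ says that $\deg(p\circ F)\le j-a-i$. We have $\C(1)=\Ann F_j$ and $H_{\le a}=H(R/\C(a+1))$. For $a\ge1$ the module $Q(a)$ lies in degrees $1,\ldots,j-a-1$. Two consequences of \eqref{Ceq} will be used.
\begin{enumerate}[(C1)]
\item Adding terms of degree at most $j-a$ to $F$, where $a\ge1$, does not change $\C(u)$ for $u\le a$.
\item If $\xi\in\m^{j-a-i}$ and $\xi\circ F$ has degree $i$, then its leading form is annihilated by $\C(a+1)_i$.
\end{enumerate}

\begin{definition}
A graded module $M$ of finite length is \emph{self-dual of degree $n$} if it is equipped with a perfect symmetric bilinear form that pairs $M_i$ with $M_{n-i}$ and satisfies $\langle pm,m'\rangle=\langle m,pm'\rangle$ for all ring elements $p$.
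\end{definition}

So $Q(a)$ is self-dual of degree $j-a$. For a monomial $\mu$ we write $\mu^\vee$ for the dual divided power monomial.

\subsection{AG algebras whose dual generator has given degree in some variables.}\label{weightsec}

Let $S=R[z_1,\ldots,z_s]$, and let $a_1,\ldots,a_s$ be positive integers. Give each $x_i$ weight $1$ and $z_t$ weight $1+a_t$. The \emph{excess} of a monomial is its weight minus its degree. Let $F$ be homogeneous of weight $j$, with a non-zero term free of the $Z_t$. Then $A=S/\Ann F$ has socle degree $j$ and is graded by weight.

Let $E_p\subset A$ be the span of the monomials of excess at most $p$. Both $E_p$ and $E_p^\perp$ are $R$-submodules graded by weight. Define
\[
B_{p,q}=\frac{E_p\cap E_{q-1}^\perp}{E_{p-1}\cap E_{q-1}^\perp+E_p\cap E_q^\perp},
\]
and place its component of weight $e$ in degree $e-p$. For a finite set $\mathcal A$ of positive integers and $d\ge1$, let
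\[
U_d(\mathcal A)=\bigl\{u\le j-2 \bigm| u=\alpha_1+\cdots+\alpha_m,\ \alpha_i\in\mathcal A,\ 1\le m\le\min(2d,j-u)\bigr\}.
\]

\begin{theorem}[\textsc{Which $Q(u)$ can be non-zero}]\label{weightthm}
With this notation:
\begin{enumerate}[(a)]
\item $Q(u)\cong\bigoplus_{p+q=u}B_{p,q}$ as graded $R$-modules, and the pairing of $Q(u)$ makes $B_{p,q}$ dual to $B_{q,p}$.
\item Suppose that all $a_t\in\mathcal A$ and that $F$ has degree at most $d$ in $Z_1,\ldots,Z_s$. If $u\ge1$ and $Q(u)\ne0$, then $u\in U_d(\mathcal A)$.
\item Given $j,d$ and $\mathcal A$, there is an $F$ as in (b), for suitable $r$, $s$ and $a_t\in\mathcal A$, with $Q(u)\neq0$ for every $u\in U_d(\mathcal A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Proof of (a).} A monomial of weight $e$ has degree at least $i$ exactly when its excess is at most $e-i$. So $\m^i$ and $E_{e-i}$ agree in weight $e$. Since $\phi$ pairs weight $e$ with weight $j-e$, the spaces $0:\m^{k+1}$ and $E_{j-e-k-1}^\perp$ also agree in weight $e$.

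Put $p=e-i$ and $q=j-e-k$, so that $p+q=j-i-k$. In weight $e$ the three spaces in \eqref{Qeq} are
\[
E_p\cap E_{q-1}^\perp,\qquad E_{p-1}\cap E_{q-1}^\perp,\qquad E_p\cap E_q^\perp.
\]
This gives the decomposition. Multiplication by a variable of $R$ raises $e$ and $i$ by one, so it preserves $p$ and $q$. The pairing replaces $(e,i,k)$ by $(j-e,k,i)$, so it exchanges $p$ and $q$.

\emph{Proof of (b).} Suppose $B_{p,q}$ is non-zero in weight $e$, with $p+q=u$. Then $E_p\ne E_{p-1}$ in weight $e$, and $E_q\ne E_{q-1}$ in weight $j-e$. So there are monomials $\mu,\nu$, both non-zero in $A$, whose product has weight $j$ and excess $u$. Each has degree at most $d$ in the $z_t$, and $\deg\mu\nu=j-u$. Hence $\mu\nu$ has at most $\min(2d,j-u)$ factors $z_t$, and $u$ is the sum of the corresponding $a_t$.

\emph{Proof of (c).} We use a separate set of variables for each $u\in U_d(\mathcal A)$. Choose coprime monomials $\mu,\nu\neq1$, each of degree at most $d$ in the $z$'s, whose product has degree $j-u$ and excess $u$. The definition of $U_d(\mathcal A)$ allows this. Take two more variables $x,y$ of weight one. Let $\eta$ be the power of $x$ having the weight of $\nu$, and let $\eta'$ be the power of $y$ having the weight of $\mu$. Put
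\[
F_{(u)}=(\mu\eta)^\vee+(\nu\eta')^\vee+(\eta\eta')^\vee,\qquad F=X_0^{[j]}+\sum_u F_{(u)},
\]
where $X_0$ is one further variable of weight one. Then $(\eta'-\mu)\circ F=\nu^\vee$ and $(\eta-\nu)\circ F=\mu^\vee$. So $\eta'-\mu\in V(\deg\mu,\deg\nu)$ and $\eta-\nu\in V(\deg\nu,\deg\mu)$. The value of $\phi$ on their product is $-1$, so $Q(u)_{\deg\mu}\neq0$.
\end{proof}

For $d=1$, part (b) is \cite[Theorem 1.41(a)]{IM1}. The modules in that case take the following form, which corresponds to parts (b) and (c) of that theorem.

\begin{corollary}[\textsc{The linear case}]
Let $F=f+\sum h_tZ_t$, where $0\ne f\in\DP_j$ and $h_t\in\DP_{j-1-a_t}$. For $p\ge0$ put
\[
P_p=\sum_{a_t\le p}R\circ h_t,\qquad N_p=\Ann_RP_p,\qquad C_p=\{\theta\in R\mid\theta\circ f\in P_p\},
\]
and put $C_{-1}=0$. Then, up to shifts of degree, for $p\ge1$ in the first formula and $p\ge0$, $q\ge1$ in the second,
\[
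B_{p,0}\cong\frac{R\circ f+P_p}{R\circ f+P_{p-1}},\qquad
B_{p,q}\cong\frac{C_p\cap N_{q-1}}{C_{p-1}\cap N_{q-1}+C_p\cap N_q}.
\]
\end{corollary}

\begin{proof}
Identify $A$ with $S\circ F$. Then $E_p$ consists of the elements
\[
\theta\circ f+g+\sum_t(\theta\circ h_t)Z_t,\qquad \theta\in R,\ g\in P_p.
\]
Such an element is orthogonal to $E_0$ exactly when $\theta\circ f+g=0$, which gives the first formula. It is orthogonal to $Rz_t$ exactly when $\theta\circ h_t=0$. So for $q\ge1$ the map $\theta\mapsto\sum(\theta\circ h_t)Z_t$ takes $C_p\cap N_{q-1}$ onto $E_p\cap E_{q-1}^\perp$. Its kernel lies in $N_q$, which gives the second formula.
\end{proof}

\begin{example}
Let $j=8$ and let every $a_t=1$. If $F$ is linear in the $Z_t$, then $Q(u)=0$ for $u>2$. The generator $F=X^{[4]}Y^{[4]}+X^{[4]}Z_1Z_2+Y^{[4]}Z_3Z_4$ is quadratic in them, and has $Q(4)_2\ne0$.
\end{example}

\subsection{Constructing AG algebras having given subquotients.}\label{realsec}

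\begin{theorem}[\textsc{Realization of self-dual modules}]\label{realthm}
\leavevmode
\begin{enumerate}[(a)]
\item Let $r\ge1$ and $j\ge3$. For $1\le a\le j-2$ let $M^a$ be a self-dual $R$-module of degree $j-a$ that vanishes in degrees $\le0$. There is an AG quotient of a polynomial ring $R[y_1,\ldots,y_n,z_1,\ldots,z_s]$, of socle degree $j$, with $Q(a)\cong M^a$ for all $a\ge1$. The new variables act as zero on these modules, and the dual generator is linear in the $Z_t$.
\item Let $r\ge3$ and $c\in\mathbb Z$. For $a\ge1$ let $M^a$ be a self-dual $R$-module of degree $c-a$, with $M^a=0$ for large $a$. For every large enough $e$ there is an AG quotient of $R$, of codimension $r$ and socle degree $c+2e$, with $Q(a)\cong M^a(-e)$ for all $a\ge1$.
\end{enumerate}
In both parts the isomorphisms preserve the pairings.
\end{theorem}

The conditions in (a) are necessary, by Section~\ref{basicsec}. Part (b) fails for $r=2$, where the $Q(a)$ are cyclic. Every symmetric sequence of non-negative integers is the Hilbert function of a self-dual module on which the variables act as zero, so we obtain:

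\begin{corollary}
Any non-negative integer sequences $H(1),\ldots,H(j-2)$, with $H(a)$ supported in degrees $1,\ldots,j-a-1$ and symmetric about $(j-a)/2$, occur together in the decomposition of an AG algebra of socle degree $j$. After a common shift they occur together in codimension three.
\end{corollary}

Both parts of the theorem come from one lemma. Its starting point is the classical fact that the quotient by a canonical ideal is Gorenstein \cite[Proposition 3.3.18]{BH}, used for sets of points by M.~Boij \cite{Bo}. We perturb the \emph{inverse} of the dual generator, and this turns the problem into a linear one.

\begin{lemma}\label{perturblem}
Let $\Lambda=\bigoplus_{i=0}^j\Lambda_i$ be a finite-dimensional commutative graded $\kk$-algebra. Let $\tau$ be a linear form on $\Lambda$, supported in degree $j$, such that $\tau(pq)$ is a perfect pairing. Let $T$ be the $\kk$-subalgebra generated by a subspace of $\Lambda_1$, and assume that $K=T^\perp$ is properly contained in $T$.

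Let $M=\bigoplus_{a\ge1}M^a$ be an orthogonal sum of $T$-modules, with $M^a$ self-dual of degree $j-a$. Suppose that there are a degree-preserving $T$-linear surjection $\pi:K\to M$ and a linear form $\gamma$ on $K^2$ such that
\[
\gamma(\kappa\kappa')=\langle\pi\kappa,\pi\kappa'\rangle\qquad\text{for all }\kappa,\kappa'\in K.
\]
Then $T$ has an AG quotient of socle degree $j$ with $Q(0)=T/K$ and $Q(a)\cong M^a$ for all $a\ge1$, compatibly with the pairings.
\end{lemma}

\begin{proof}
The form $\gamma$ vanishes in degree $j$, so there is $\eta\in\Lambda_{\ge1}$ with $\gamma(p)=\tau(\eta p)$ on $K^2$. Put $\theta=1-\eta$, a unit of $\Lambda$, and define
\[
\phi(p)=\tau(\theta^{-1}p),\qquad p\in T.
\]
On $T_j$ this agrees with $\tau$, and it is non-zero there because $1\notin K$. So $\phi$ defines an AG quotient of $T$ of socle degree $j$, with $Q(0)=T/K$. Since $K\subset T=K^\perp$, we have
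\begin{equation}\label{thetaeq}
\tau(\theta\kappa\kappa')=-\langle\pi\kappa,\pi\kappa'\rangle\qquad\text{for }\kappa,\kappa'\in K.
\end{equation}

We compute $\C(a)_i$ inside $T$, using \eqref{Ceq}. Fix $a\ge1$ and put $k=j+1-a-i$. Then
\[
(T_{\ge k})^\perp=K+\Lambda_{\ge i+a},\qquad (K_{\ge k})^\perp=T+\Lambda_{\ge i+a}.
\]
By the first equality, an element $p\in\Lambda_{\ge i}$ satisfies $\tau(\theta^{-1}p\,T_{\ge k})=0$ exactly when
\begin{equation}\label{lifteq}
p=\theta\kappa+q,\qquad \kappa\in K_{\ge i},\quad q\in\Lambda_{\ge i+a}.
\end{equation}
In that case $p_i=\kappa_i$. By the second equality and \eqref{thetaeq}, for a given $\kappa$ we can choose $q$ so that $p\in T$ exactly when $\langle\pi\kappa,M_{\ge k}\rangle=0$.

For $u<a$ we have $j-u-i\ge k$, so this condition forces the $M^u$-component of $\pi\kappa_i$ to vanish. Conversely, a homogeneous $\kappa\in K_i$ whose components vanish for all $u<a$ satisfies the condition. Hence
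\[
\C(a)=\pi^{-1}\Bigl(\bigoplus_{u\ge a}M^u\Bigr),
\]
and $\pi$ induces an isomorphism $Q(a)\cong M^a$.

Finally let $\kappa,\kappa'\in\C(a)$ be homogeneous, with degrees adding up to $j-a$. Choose lifts $p,p'\in T$ as in \eqref{lifteq}. From $\tau(p'\kappa)=\tau(p\kappa')=0$ and \eqref{thetaeq} we get $\tau(q'\kappa)=\tau(q\kappa')=\langle\pi\kappa,\pi\kappa'\rangle$. Also $qq'=0$ for reasons of degree. So
\[
\phi(pp')=\tau(\theta\kappa\kappa')+\tau(q'\kappa)+\tau(q\kappa')=\langle\pi\kappa,\pi\kappa'\rangle.\qedhere
\]
\end{proof}

For both parts of Theorem~\ref{realthm}, let $m_1,\ldots,m_n$ be homogeneous generators of $M=\bigoplus M^a$, of degrees $d_1,\ldots,d_n$.

\begin{proof}[Proof of Theorem~\ref{realthm}(a)]
We use an idealization, as in R.~Stanley's construction of a non-unimodal Gorenstein sequence \cite{St}. Let $R'$ be the quotient of $R[y_1,\ldots,y_n]$ by all monomials of degree $j$, and let $J=(y_1^{d_1},\ldots,y_n^{d_n})\subset R'$. Let $\Lambda=R'\ltimes\mathrm{Hom}_\kk(R',\kk)$, with the dual of $R'_i$ placed in degree $j-i$, and put $\tau(p,\psi)=\psi(1)$.

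Let $T$ be the sum of $R'$ and the span of the $\mu^\vee$ for monomials $\mu\notin J$. Each such $\mu$ divides a monomial $\mu x_1^t\notin J$ of degree $j-1$, so $T$ is generated in degree one. Clearly $K=T^\perp=J$.

For a monomial $\mu\in R$ define
\[
\pi(\mu y_l^{d_l})=\mu m_l,\qquad \gamma(\mu y_l^{d_l}y_{l'}^{d_{l'}})=\langle\mu m_l,m_{l'}\rangle,
\]
and let $\pi$ and $\gamma$ vanish on all other monomials. A product of two monomials of $J$ has the form $\mu y_l^{d_l}y_{l'}^{d_{l'}}$ only if both factors have the form $\mu'y_i^{d_i}$. So Lemma~\ref{perturblem} applies. The variables $z_t$ correspond to the $\mu^\vee\in T_1$. Their products vanish, so the dual generator is linear in the $Z_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realthm}(b)]
We take for $T$ a truncated coordinate ring of a staircase-shaped part of a complete intersection. The ideal $K$ comes from the linked part, as in \cite{PS}.

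After a shift we may assume that $c\ge2$ and that $M$ lies in degrees $0,\ldots,c-1$. We may take $n\ge1$, using a zero generator of degree $0$ if $M=0$.

\emph{Step 1: the complete intersection.} Fix a large integer $L\ge2c$, and let $\lambda\ge0$. Choose pairwise coprime monic polynomials $f_1,\ldots,f_n\in\kk[x]$, and likewise $g_1,\ldots,g_n\in\kk[y]$. We require $\deg f_l=\deg g_l=L-d_l$, except that $\deg f_1=L-d_1+\lambda$. For infinite $\kk$ use powers of distinct linear polynomials, and for finite $\kk$ use distinct irreducible ones.

Let $w=(w_1,\ldots,w_{r-3})$, and write $w^c$ for $w_1^c,\ldots,w_{r-3}^c$. Put
\[
\Gamma=\frac{\kk[x,y,w]}{(f_1\cdots f_n,\ g_1\cdots g_n,\ w^c)}=\prod_{i,k}\Gamma_{ik},
\qquad \Gamma_{ik}=\frac{\kk[x,y,w]}{(f_i,g_k,w^c)}.
\]
A non-zero polynomial of degree less than $c$ is non-zero in every $\Gamma_{ik}$.

Let $\Gamma_{\le v}$ be the image of the polynomials of degree at most $v$. The associated graded ring is a monomial complete intersection. With $D=\sum_l(L-d_l)$, its socle degree is
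\[
\sigma=2D+\lambda-2+(r-3)(c-1).
\]
Let $\tau_0:\Gamma\to\kk$ be the coefficient of the standard monomial of degree $\sigma$. Then $\tau_0(pq)$ is a perfect pairing, and
\begin{equation}\label{CBeq}
(\Gamma_{\le v})^\perp=\Gamma_{\le\sigma-1-v}.
\end{equation}
Indeed, the two spaces are orthogonal and have complementary dimensions.

\emph{Step 2: the staircase.} Let $\Gamma'=\prod_{i\le k}\Gamma_{ik}$, a direct factor of $\Gamma$, and put
\[
\nu_l=g_1\cdots g_{l-1}f_{l+1}\cdots f_n,\qquad \deg\nu_l=D-L+d_l.
\]
The image of $\nu_l$ in $\Gamma_{ik}$ is a unit if $i\le l\le k$, and is zero otherwise. We claim that
\begin{equation}\label{staireq}
\Gamma'\cap\Gamma_{\le v}=\sum_l\nu_l\,\Gamma_{\le v-\deg\nu_l}.
\end{equation}
Consider the products $g_1\cdots g_{k-1}f_{i+1}\cdots f_n\,\mu$, where $\mu$ is a standard monomial of $\Gamma_{ik}$. Their leading monomials run once through the standard monomials of $\Gamma$, so they form a basis compatible with the filtration. Those of index $(i,k)$ map to a basis of $\Gamma_{ik}$, and map to zero in $\Gamma_{i'k'}$ unless $i'\le i$ and $k'\ge k$.

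Expand a non-zero element of $\Gamma'$ in this basis, and choose an index $(i,k)$ that occurs with $i-k$ maximal. The element is then non-zero in $\Gamma_{ik}$, so $i\le k$. Thus only indices with $i\le k$ occur, and the corresponding basis elements are polynomial multiples of $\nu_i$. This proves \eqref{staireq}.

\emph{Step 3: the algebra $T$.} Set
\[
b=2L+\lambda-3-c+(r-3)(c-1)\ge3,\qquad e=D-L+b,\qquad j=\sigma-1+b.
\]
Then $j=c+2e$, and $e$ takes every large value as $\lambda$ varies. Let $\Lambda=\Gamma'[t]/(t^{j+1})$, graded by powers of $t$, with $\tau(pt^j)=\tau_0(p)$. Map the variables of $R$ to $xt,yt,w_1t,\ldots,w_{r-3}t,t$, and let $T$ be the image.

For $0\le i\le j$, the space $T_i$ is $t^i$ times the projection of $\Gamma_{\le i}$ to $\Gamma'$. By \eqref{CBeq},
\[
K_i=t^i\,(\Gamma'\cap\Gamma_{\le i-b}).
\]
Hence $K\subset T$ and $K_0=K_1=0$, so $T/K$ has codimension $r$. By \eqref{staireq}, $K$ is generated over $R$ by the elements $\kappa_l=\nu_lt^{e+d_l}$.

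\emph{Step 4: the maps $\pi$ and $\gamma$.} In a homogeneous relation $\sum p_l\kappa_l=0$ of degree less than $e+c$, each form $p_l$ has degree less than $c$. Projecting to $\Gamma_{ll}$ gives $p_l=0$. Since $M(-e)$ vanishes in degrees $\ge e+c$, the rule $\kappa_l\mapsto m_l$ defines a surjection $\pi:K\to M(-e)$.

Likewise, in a homogeneous relation $\sum_{l\le l'}p_{ll'}\kappa_l\kappa_{l'}=0$ of degree less than $j$, each $p_{ll'}$ has degree less than $c$. If some $p_{ll'}\ne0$, choose one with $l'-l$ minimal and project to $\Gamma_{ll'}$. Only that term survives, and it is non-zero, a contradiction. So there are no such relations. The form on $M(-e)$ vanishes in total degrees $\ge j$, and therefore
\[
\gamma(p\,\kappa_l\kappa_{l'})=\langle pm_l,m_{l'}\rangle,\qquad p\in R,
\]
is well defined on $K^2$. Now apply Lemma~\ref{perturblem}.
\end{proof}

\section{Non-ubiquity of partial decompositions.}\label{nonubiqsec}

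In Theorem~\ref{realthm} the component $H(0)$ is free to vary. When it is fixed, the components up to $H(a)$ can force a later one to be non-zero.

\begin{definition}
The triple $(r,a,j)$ is \emph{non-ubiquitous} if there is an AG algebra $A$ of codimension $r$ and socle degree $j$ such that $\D_{\le a}(A)$, followed by zeroes, is not the decomposition of any AG algebra.
\end{definition}

\begin{theorem}[\textsc{The range of non-ubiquity}]\label{ubiqthm}
Let $\kk$ be any field.
\begin{enumerate}[(a)]
\item The triple $(3,a,j)$ is non-ubiquitous if and only if $1\le a\le j-7$.
\item For $r\ge4$, a triple $(r,a,j)\ne(4,1,7)$ is non-ubiquitous if and only if $1\le a\le j-5$.
\item In each non-ubiquitous case of (a) and (b), $A$ can be chosen so that $H_{\le a}$ is not even a Gorenstein sequence. If $j\ge a+4r-4$, we can also arrange that $(H_{\le a})_1=r$.
\end{enumerate}
\end{theorem}

We use three classical results.
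\begin{itemize}
\item \emph{Macaulay's bound} \cite[Theorem 4.2.10]{BH}. For a standard graded algebra, $h_i\le i$ implies $h_{i+1}\le h_i$. Also $h_i=i+1$ implies $h_{i+1}\le i+2$, and $h_2=4$ implies $h_3\le5$.
\item \emph{Gotzmann's persistence theorem} \cite{Go}, \cite[Theorem 4.3.3]{BH}. If equality holds in one of the last two bounds, the forms of degree $i$ (respectively $2$) in the ideal define a quotient with Hilbert function $v+1$ (respectively $v+2$) in all degrees $v$ from there on.
\item \emph{Macaulay's theorem in codimension two} \cite{Mac}; see also \cite[\S3]{JMR}. An AG algebra of codimension at most two has $|h_i-h_{i+1}|\le1$ for all $i$.
\end{itemize}

\subsection{Maximal growth and the falls of a Gorenstein sequence.}\label{fallsec}

\begin{theorem}[\textsc{Bound on falls}]\label{fallthm}
Let $(h_0,\ldots,h_j)$ be a Gorenstein sequence of any codimension. Suppose that $1\le k\le d-2$, that $h_{k+1}\le k+2$, and that $h_d\ge d+1$. Then
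\[
h_i-h_{i+1}\le1\qquad\text{for all } i\ge j+k+1-d.
\]
\end{theorem}

The idea of reducing to two variables is taken from \cite[\S3]{JMR}.

\begin{proof}
Let $B$ be an AG algebra with this Hilbert function. We may extend scalars and assume $\kk$ algebraically closed. Macaulay's bound gives $h_i=i+1$ for $k+1\le i\le d$. By Gotzmann's theorem, the relations of $B^\ast$ in degree $k+1$ define a scheme with Hilbert polynomial $v+1$, that is, a line. So we can choose generators $x,y,z_1,\ldots,z_s$ of $\m$ such that
\[
z_tB^\ast_k=0,\qquad B^\ast_i=\kk[x,y]_i\quad\text{for }k+1\le i\le d.
\]
Let $\n^i$ denote the image in $B$ of the ideal $(x,y)^i\subset\kk[x,y]$. For $i\ge k+1$ we have $\m^i=\n^i+\m^{i+1}$, and hence $\m^i=\n^i$.

We claim that each $z=z_t$ can be changed by an element of $\n^2$ so that $z\n^k\subset\m^d$. At the start $z\n^k\subset\m^{k+2}$. Suppose that $z\n^k\subset\m^e$ with $k+2\le e<d$. Let $p_\alpha\in\kk[x,y]_e$ be the class of $zx^\alpha y^{k-\alpha}$ in $B^\ast_e$. Then $xp_\alpha=yp_{\alpha+1}$ in $B^\ast_{e+1}$, and so in the polynomial ring $\kk[x,y]$. It follows that $p_\alpha=p\,x^\alpha y^{k-\alpha}$ for a single form $p$ of degree $e-k$. Then $(z-p)\n^k\subset\m^{e+1}$, and the claim follows by induction.

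Now let $i\ge j+k+1-d$. Since $d\le j$ we have $i\ge k+1$, so
\[
z_t\m^i=z_t\n^k\n^{i-k}\subset\m^{d+i-k}=0.
\]
Thus an element $p\in(x,y)^i$ vanishes in $B$ exactly when $\phi(p\,\kk[x,y])=0$. This says that $p$ vanishes in the AG quotient $B'$ of $\kk[x,y]$ defined by the restriction of $\phi$. Hence $\dim\m^i=\dim\m_{B'}^{\,i}$ for all such $i$, and $h_i=H(B')_i$. Macaulay's theorem in codimension two finishes the proof.
\end{proof}

The threshold cannot be lowered in general. The sequence $(1,3,3,4,2,1)$ is Gorenstein by \cite[Theorem 1]{JMR}. With $k=1$ and $d=3$, it falls by two at $i=j+k-d$.

\begin{example}
For the algebra of \cite[Example 1.48]{IM1},
\[
H_{\le1}=(1,4,7,10,9,8,7,8,9,10,11,8,5,2,1).
\]
Take $k=5$ and $d=10$. The fall from $h_{10}=11$ to $h_{11}=8$ shows that this is not a Gorenstein sequence. So that example is non-ubiquitous, with no restriction on the dual generator of $B$.
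\end{example}

\subsection{Non-ubiquitous decompositions.}\label{examplesec}

Let $a\ge1$. Consider the following dual generators, where $s\ge1$ in row (i).
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|c|l}
&\text{range}&k&F\\\hline
\text{(i)}&j\ge a+4s+4&2s-1&X^{[k+2]}Y^{[j-k-2]}+X^{[j-a]}+\sum_{t=1}^sX^{[t-1]}Y^{[j-1-t]}Z_t\\
\text{(ii)}&a=j-7&2&X^{[4]}Y^{[j-4]}+Y^{[j-2]}Z_1+X^{[6]}Z_1\\
\text{(iii)}&a=j-6\ge2&2&X^{[4]}Y^{[j-4]}+Y^{[j-2]}Z_1+X^{[5]}Z_2\\
\text{(iv)}&a=j-5&1&X^{[3]}Y^{[j-3]}+Y^{[j-2]}Z_1+X^{[4]}Z_2\\
\text{(v)}&a=1,\ j=7&2&X^{[3]}Y^{[4]}+Y^{[5]}Z_1+X^{[5]}Z_2+X^{[4]}YZ_3
\end{array}
\]

\begin{proposition}\label{exampleprop}
In each row, $h=H_{\le a}$ is not a Gorenstein sequence. In row (i), $h_1=s+2$.
\end{proposition}

\begin{proof}
Write $F=g+G$, where $g$ is the first monomial, so that $\C(1)=\Ann g$. We show that
\[
h_{k+1}\le k+2,\qquad h_{k+3}\ge k+4,\qquad h_{j-2}\ge4,\qquad h_{j-1}=2.
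\]
Theorem~\ref{fallthm}, with $d=k+3$, then gives the first assertion.

\emph{Degree $k+1$.} It suffices to show that each monomial $\mu$ of degree $k+1$ involving some $z_t$ lies in $\C(a+1)$. Now $\mu\circ F$ is a sum of at most two monomials in $X,Y$. We write each of them as $\ell\circ g$, with
\[
\deg\ell\ge k+2,\qquad \deg(\ell\circ G)\le j-a-k-2.
\]
Subtracting these $\ell$ from $\mu$ then gives an element $p$ as required in \eqref{Ceq}.

In rows (i)--(iv), a term $X^{[t-1]}Y^{[j-1-t]}Z_t$ of $G$ contributes zero or $X^{[\alpha]}Y^{[j-k-2-\alpha]}$, with $\alpha<t$. Take $\ell=x^{k+2-\alpha}y^\alpha$. It kills every term of this type, because its exponent of $x$ is too large. The remaining term of $G$ has degree $j-a$, so the bound holds.

Any other contribution comes from a term of degree $j-a$. It is $X^{[4]}$ in (ii), $X^{[3]}$ in (iii) and (iv), and a cubic monomial in (v). In each case it equals $\ell\circ g$ with $\deg\ell=a+k+1$. The bound holds because $\deg G\le j-1$.

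\emph{Degree $k+3$.} We show that $\C(a+1)_{k+3}$ annihilates all $k+4$ monomials of that degree in $X,Y$. This is clear for the partials of $g$. For the others we apply (C2), with $\xi\in\m^{j-a-k-3}$.
\begin{itemize}
\item In rows (i)--(iv), the monomial $X^{[k+3]}$ is $\xi\circ F$ for $\xi=x^{j-a-k-3}$, $xz_1$, $z_2$, $z_2$, respectively. In row (i) we use $j-a-k-3\ge k+3$.
\item In those rows the only other monomial that may be missing is $Y^{[k+3]}$, when $j=2k+4$. It is $yz_1\circ F$ in (ii) and (iii), and $z_1\circ F$ in (iv).
\item In row (v), the three missing monomials are the $z_t\circ F$.
\end{itemize}

\emph{Degrees $j-2$ and $j-1$.} The monomial $g$ has three partials of degree $j-2$, and the leading form of $z_1\circ F$ is independent of them. So $h_{j-2}\ge4$ by (C2). Only $Q(0)$ contributes in degree $j-1$, so $h_{j-1}=2$.

In row (i) the $s$ forms $z_t\circ F$ are independent modulo the partials of $g$. By (C2), $H(1)_1=H(1)_{j-2}\ge s$, and so $h_1=s+2$.
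\end{proof}

\begin{proof}[Proof of the existence statements in Theorem~\ref{ubiqthm}]
Row (i) with $s=1$ and row (ii) cover $1\le a\le j-7$, in three variables. Rows (iii) and (iv) cover $a=j-6\ge2$ and $a=j-5$, in four variables. Row (v) covers $(a,j)=(1,7)$, in five variables.

Adding $W^{[2]}$ to $F$, for a new variable $W$, raises the codimension by one. By (C1) it leaves $\D_{\le a}$ unchanged. So we obtain all the stated triples. The last assertion of (c) is row (i) with $s=r-2$.
\end{proof}

\begin{example}
For $F=X^{[4]}Y^{[4]}+(X^{[6]}+Y^{[6]})Z$, which is row (ii) with $j=8$, we have
\[
\begin{array}{c|ccccccccc}
H(0)&1&2&3&4&5&4&3&2&1\\
H(1)&0&1&2&0&0&2&1&0&\\\hline
H_{\le1}&1&3&5&4&5&6&4&2&1
\end{array}
\]
No AG algebra has this Hilbert function. By Theorem~\ref{ubiqthm}(a), eight is the least socle degree of a non-ubiquitous example in codimension three. Row (iv) with $j=6$ gives $H_{\le1}=(1,4,3,4,5,2,1)$, of the least possible socle degree in any codimension.
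\end{example}

\begin{remark}\label{JMRrem}
In row (i) with $s=1$, the sequence $H_{\le a}$ begins with $(1,3,3,4)$ and falls by two away from its peak. That it is not Gorenstein therefore also follows from \cite[Theorem 1]{JMR}. That paper credits \cite{IM2} with excluding earlier some sequences of this kind. The other examples lie outside the range of \cite{JMR}.
\end{remark}

\subsection{Ubiquitous decompositions.}\label{ubiqsec}

The next result completes the proof of Theorem~\ref{ubiqthm}.

\begin{proposition}
Suppose that $a=0$, or that $a\ge j-4$, or that $A$ has codimension at most three and $a\ge j-6$. Then $\D_{\le a}(A)$ is the full decomposition of an AG algebra.
\end{proposition}

\begin{proof}
For $a=0$ take $Q(0)$, and for $a\ge j-2$ take $A$. Otherwise let $n=(H_{\le a})_1$. The normal form theorem \cite[Theorem 5.3]{I}, \cite[Theorem 2.7]{IM1} says that, up to an isomorphism of $A$, the part $F_j+\cdots+F_{j-a}$ involves only $n$ variables. Replace $F$ by this part, and $R$ by the ring in those variables. By (C1) this does not change $\D_{\le a}$.

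Now $J=\C(a+1)$ has $J_1=0$, so $H(u)_1=H(u)_{j-u-1}=0$ for $u>a$. In particular $Q(u)=0$ if $u>a$ and $u\ge j-3$. This settles $a\ge j-4$. It remains to treat $n\le3$ and $a\in\{j-6,j-5\}$.

\emph{Case 1: $\dim J_2\le1$, or $J_2$ and $J_3$ have a common linear factor $\ell$.}
Suppose that $u>a$, that $\C(u)=J$, and that $m=j-u\in\{4,5\}$. The pairing of $Q(u)$ pulls back to a form $\beta$ on $J_2\times J_{m-2}$, and $Q(u)=0$ if $\beta=0$. Adding $G\in\DP_m$ to $F$ leaves $\C(1),\ldots,\C(u)$ unchanged, and adds $pq\circ G$ to $\beta(p,q)$. So we can make $Q(u)=0$, provided that $\beta$ factors through the multiplication map $J_2\otimes J_{m-2}\to R_m$.

This is clear if $\dim J_2\le1$. Otherwise let $p_i=\ell\ell_i$ be a basis of $J_2$. For $m=4$, the form $\beta$ is symmetric and the products $p_ip_k$, $i\le k$, are independent. For $m=5$, suppose that $\sum p_iq_i=0$ with $q_i\in J_3$. After dividing by $\ell^2$ this is a syzygy on the independent linear forms $\ell_i$. So $q_i=\sum_kc_{ik}p_k$ for an alternating matrix $(c_{ik})$ of linear forms. Since $\beta(p_i,cp_k)=\beta(p_k,cp_i)$ for each linear form $c$, we get $\sum\beta(p_i,q_i)=0$.

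We apply this with $u=a+1$ and then, if $a=j-6$, with $u=a+2$. All the $Q(u)$ with $u>a$ are then zero.

\emph{Case 2: otherwise.} For $u\le a$ write $h^u=H_{\le u}$. We claim that
\[
4\ge h^u_2\ge h^u_3\ge\cdots.
\]
The first inequality holds because $\dim J_2\ge2$. By Macaulay's bound, a first increase would require $n=3$, and would be one of
\[
(h^u_2,h^u_3)=(3,4),\qquad (h^u_2,h^u_3)=(4,5),\qquad (h^u_3,h^u_4)=(4,5).
\]
In each case Gotzmann's theorem gives a common linear factor of $\C(u+1)_3$. This space contains $J_3$, and hence $R_1J_2$, so we would be in Case 1. This proves the claim.

We now show by induction that $H(u)$ has a constant value $m_u$ on $[2,j-u-2]$, and that $H(u)_1\le m_u$. The earlier components are constant on $[2,j-u-1]$, so $H(u)$ is non-increasing there. Both assertions follow from its symmetry.

Such decompositions are realized by sums of powers, in the manner of \cite[Theorem 5.8]{I}. Choose $\sum m_u\le4$ distinct points $L_l\in\DP_1$ of projective space, and give $m_u$ of them the \emph{level} $u_l=u$. We require that those of level at most $u$ span a space of dimension $h^u_1$. This is possible over any field. Within each level, choose first the points that enlarge the span. Since $h^u_2\le\binom{h^u_1+1}{2}$, any other point is a third point on a line or a fourth point in the plane.

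No four of the points are collinear. So for $i\ge2$ there is a form $\epsilon_{l,i}\in R_i$ with value $1$ at $L_l$ and $0$ at the other points. Put
\[
F'=\sum_lL_l^{[j-u_l]},\qquad\text{so that}\qquad \epsilon_{l,i}\circ F'=L_l^{[j-u_l-i]}.
\]
For $2\le i\le j-u-2$, the $\epsilon_{l,i}$ of level $u$ lie in $V(i,j-u-i)$. They pair with the $\epsilon_{l,j-u-i}$ by the identity matrix. The linear forms vanishing at all points of level less than $u$ lie in $V(1,j-u-1)$. They pair with the $\epsilon_{l,j-u-1}$ of level $u$ with rank $H(u)_1$. Hence $H_{F'}(u)\ge H(u)$ termwise, for each $u\le a$.

On the other hand, $R\circ F'$ is spanned by $F'$, by $R_1\circ F'$, and by the $L_l^{[i]}$ with $i\le j-u_l-2$. Its dimension is therefore at most
\[
2+2n+\sum_{u\le a}m_u(j-u-3)=\sum_i(H_{\le a})_i.
\]
So equality holds throughout, and the full decomposition for $F'$ is $\D_{\le a}(A)$.
\end{proof}

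\subsection{Questions and open problems.}\label{questionsec}

\begin{question}[The remaining triple]
Is $(4,1,7)$ non-ubiquitous? Our example for $(a,j)=(1,7)$ needs five variables, and the argument of Section~\ref{ubiqsec} uses at most three.
\end{question}

\begin{question}[Prescribing $H(0)$]
Theorem~\ref{realthm} does not classify full decompositions, since $H(0)$ is produced by the construction. Which families $(H(a))_{a\ge1}$ occur with a given $H(0)$? In codimension three, what is the least shift $e$ in Theorem~\ref{realthm}(b)?
\end{question}

\begin{thebibliography}{JMR}
\bibitem[Bo]{Bo} M. Boij, \emph{Gorenstein Artin algebras and points in projective space}, Bull. London Math. Soc. 31 (1999), 11--16.
\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.
\bibitem[Go]{Go} G. Gotzmann, \emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}, Math. Z. 158 (1978), 61--70.
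\bibitem[I]{I} A. Iarrobino, \emph{Associated graded algebra of a Gorenstein Artin algebra}, Mem. Amer. Math. Soc. 107 (1994), no.~514.
\bibitem[IM1]{IM1} A. Iarrobino and P. Macias Marques, \emph{Symmetric decomposition of the associated graded algebra of an Artinian Gorenstein algebra}, J. Pure Appl. Algebra 225 (2021); arXiv:1812.03586.
\bibitem[IM2]{IM2} A. Iarrobino and P. Macias Marques, \emph{Reducibility of a family of local Artinian Gorenstein algebras}, arXiv:2112.14664.
\bibitem[Je]{Je} J. Jelisiejew, \emph{The Iarrobino scheme: a self-dual analogue of the Hilbert scheme of points}, arXiv:2508.21705.
\bibitem[JMR]{JMR} J. Jelisiejew, S. K. Masuti and M. E. Rossi, \emph{On the Hilbert function of Artinian local complete intersections of codimension three}, arXiv:2202.04021.
\bibitem[Mac]{Mac} F. S. Macaulay, \emph{On a method of dealing with the intersections of plane curves}, Trans. Amer. Math. Soc. 5 (1904), 385--410.
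\bibitem[MR]{MR} S. K. Masuti and M. E. Rossi, \emph{Artinian level algebras of socle degree 4}, arXiv:1701.03180.
\bibitem[PS]{PS} C. Peskine and L. Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques I}, Invent. Math. 26 (1974), 271--302.
\bibitem[St]{St} R. Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. 28 (1978), 57--83.
\bibitem[Wo]{Wo} M. Wojtala, \emph{Iarrobino's symmetric decomposition for self-dual modules}, arXiv:2405.13829.
\end{thebibliography}

\end{document}
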